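\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{frontmatter}
\title{On Coupon Colorings of Graphs by Direct Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The {\em coupon coloring number} $\chi_c(G)$ is the largest number of colors with which the vertices of a graph $G$ can be colored so that each vertex has a neighbor of each color. Chen, Kim, Tait and Verstraete proved that $\chi_c(G) \geq (1-o(1))d/\log d$ for all $d$-regular graphs $G$, and that almost all $d$-regular graphs satisfy a matching upper bound. We give a short proof of both statements from first principles. The lower bound is a single induction in which one vertex is recolored, and the upper bound is a single switching of two edges. No local lemma, concentration inequality or enumeration of regular graphs is needed.
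\end{abstract}
\end{frontmatter}

\section{Introduction}

Write $[k] = \{1,2,\dots,k\}$, and let $\Gamma(v)$ denote the set of neighbors of a vertex $v$ in a graph $G$. A map $V(G) \to [k]$ is a {\em $k$-coupon coloring} if it takes all $k$ values on $\Gamma(v)$ for each $v \in V(G)$. When $G$ has no isolated vertex, the {\em coupon coloring number} $\chi_c(G)$, also known as the total domatic number, is the largest $k$ admitting such a map. Throughout, graphs are finite and simple, hypergraphs are finite, and logarithms are natural.

\medskip

The name is due to Chen, Kim, Tait and Verstraete~\cite{CKTV}, who think of each vertex as gathering a full set of coupons from its neighbors. The notion is tied to two older ones. A set of vertices is {\em dominating} if each vertex outside it has a neighbor inside it, and all color classes of a coupon coloring are dominating. A vertex coloring of a hypergraph is {\em panchromatic} if each edge receives all the colors, and the coupon colorings of $G$ are the panchromatic colorings of the {\em neighborhood hypergraph} $\{\Gamma(v) : v \in V(G)\}$. We use the first connection for the upper bound and the second for the lower bound.

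\subsection{Coupon coloring regular graphs}

Our purpose is to give a simpler proof of the main theorem of~\cite{CKTV}. Random $d$-regular graphs are chosen uniformly among those with vertex set $[n]$, where $dn$ is even.

\begin{theorem}\label{main}
Let $\delta, \epsilon > 0$. If $d$ is large enough in terms of $\delta$, then all $d$-regular graphs $G$ satisfy
\[ \chi_c(G) \geq (1-\delta)\frac{d}{\log d}. \]
If $d$ is large enough in terms of $\epsilon$, then with probability tending to $1$ as $n \to \infty$, a random $d$-regular graph $G$ on $n$ vertices satisfies
\[ \chi_c(G) \leq (1+\epsilon)\frac{d}{\log d}. \]
\end{theorem}

Theorem~\ref{main} is proved in Section~\ref{proof}, with both bounds in the sharper form $d/(\log d + O(\log\log d))$.

\medskip

A direct application of the Lov\'asz Local Lemma~\cite{EL} to a random coloring gives only about $d/(3\log d)$ colors (see Yuster~\cite{Y}), and the earlier proofs of the lower bound known to us remove the factor three by coloring in stages. The proof in~\cite{CKTV} reserves a random set of vertices and uses it to repair a first coloring. It applies the local lemma three times, along with the Chernoff Bound and a martingale inequality. The shortest earlier argument we know is that of Feige, Halld\'orsson, Kortsarz and Srinivasan~\cite{FHKS}, which was written for closed neighborhoods but works equally for open ones. They use the Chernoff Bound and the local lemma to split the vertices into parts meeting each neighborhood in polylogarithmically many vertices, and then use the local lemma again inside each part. Our proof has no stages and quotes neither tool. It is one induction, comparable in length to the proof of the local lemma alone.

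\medskip

For the upper bound, the argument of~\cite{CKTV} passes to the Erd\H{o}s--R\'enyi model by means of the asymptotic number of regular graphs. One can instead show that a random regular graph has no small dominating set, as Alon and Wormald~\cite{AW} and Foucaud and Perarnau~\cite{FP} did using the configuration model. We take this route, and our first moment calculation is essentially the one in~\cite{FP}. We obtain the probability estimate behind it by a switching, in the manner of McKay~\cite{M}, so that no auxiliary model or transfer theorem is required.

\subsection{Coloring hypergraphs}

The lower bound uses nothing about the neighborhood hypergraph beyond its edge sizes and degrees. We therefore prove the following statement, in Section~\ref{hyper}.

\begin{theorem}\label{pan}
Let $r, D \geq 1$ and $0 < \eta < 1$. Let $H$ be a hypergraph in which each edge has at least $r$ vertices and each vertex lies in at most $D$ edges. Then $H$ has a panchromatic $k$-coloring for each positive integer
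\[ k \leq \frac{(1-\eta)r}{\log(2D/\eta)}. \]
\end{theorem}

For large $D$ and $\eta = 1/\log D$, the right side is $r/(\log D + \log\log D + O(1))$. The bound $r/(\log D + O(\log\log D))$ is due, in dual form, to Bollob\'as, Pritchard, Rothvo\ss{} and Scott~\cite{BPRS}, who halve the hypergraph repeatedly using the Chernoff Bound and the local lemma, and then apply the local lemma to each piece.

\medskip

Our induction over sets of constraints is modeled on the proof of the local lemma~\cite{EL}. The idea of replacing that lemma by a direct comparison of numbers of colorings comes from Rosenfeld~\cite{R}; see also Wanless and Wood~\cite{WW}, and for triangle-free graphs Hurley and Pirot~\cite{HP} and Bernshteyn, Brazelton, Cao and Kang~\cite{BBCK}. What appears to be new is the induction hypothesis in Lemma~\ref{avoid} and the recoloring that proves it. The hypothesis concerns arbitrary sets of vertices rather than edges, so it can be established one vertex at a time. Each comparison then involves only the constraints on one color at one vertex. In a $d$-regular graph there are $d$ of these, whereas the direct application of the local lemma pays for up to about $d^2k$ constraints. This accounts for the factor three.

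\section{Panchromatic coloring of hypergraphs}\label{hyper}

{\bf Proof of Theorem~\ref{pan}.} The case $k = 1$ is trivial, so let $k \geq 2$ and put $\rho = 1 - (1-\eta)/k$. By the assumption on $k$,
\begin{equation}\label{rho}
D\rho^r \leq De^{-(1-\eta)r/k} \leq \eta/2.
\end{equation}
A {\em demand} is a pair $(e,j)$, where $e$ is an edge of $H$ and $j \in [k]$. A coloring $V(H) \to [k]$ {\em meets} this demand if some vertex of $e$ has color $j$. For a set $S$ of demands, let $C(S)$ be the set of colorings meeting all demands in $S$. For $T \subseteq V(H)$ and $i \in [k]$, let $C(S,T,i)$ consist of the colorings in $C(S)$ in which no vertex of $T$ has color $i$.

\begin{lemma}\label{avoid}
For all $S$, $T$ and $i$, we have $|C(S,T,i)| \leq \rho^{|T|}\,|C(S)|$.
\end{lemma}

Suppose that the lemma holds for a set $S'$ of demands, for all $T$ and $i$, and that $S$ is obtained from $S'$ by adding at most $D$ demands. The colorings in $C(S')$ that fail to meet $(e,j)$ form the set $C(S',e,j)$. So by the union bound and (\ref{rho}),
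\begin{equation}\label{add}
|C(S)| \geq (1 - D\rho^r)|C(S')| \geq \Bigl(1-\frac{\eta}{2}\Bigr)|C(S')| \geq \frac{|C(S')|}{1+\eta}.
\end{equation}
In particular the lemma implies the theorem: starting from $C(\emptyset) \neq \emptyset$ and adding the demands one at a time, we find a coloring that meets them all.

\bigskip

{\bf Proof of Lemma~\ref{avoid}.} We use induction on $|S|$, and for fixed $S$, induction on $|T|$. The case $T = \emptyset$ is trivial. Put
\[ A = C(S,T,i), \qquad M = \rho^{|T|}\,|C(S)|. \]
Assuming $|A| \leq M$, we take a vertex $u \notin T$ and prove $|C(S,T\cup\{u\},i)| \leq \rho M$.

For each color $j$, form $S_j$ by deleting from $S$ the at most $D$ demands $(e,j)$ with $u \in e$, and let $A_j = C(S_j,T,i) \supseteq A$. Then
\begin{equation}\label{relax}
|A_j| \leq (1+\eta)M.
\end{equation}
Indeed, if $S_j = S$ then $A_j = A$. Otherwise the lemma holds for $S_j$ by induction, so $|A_j| \leq \rho^{|T|}|C(S_j)|$, and (\ref{add}) applies with $S' = S_j$.

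Call a coloring in $A$ {\em $j$-critical} if, for some $(e,j) \in S$, the only vertex of $e$ with color $j$ is $u$. Let $c_j$ be the number of $j$-critical colorings. Changing the color of $u$ in such a coloring breaks a demand of $S$, but breaks no demand of $S_j$ and leaves $T$ untouched. The result thus lies in $A_j \setminus A$. There are $k-1$ choices for the new color, and the original coloring is recovered by giving $u$ the color $j$ again. Hence $(k-1)c_j \leq |A_j| - |A|$. Averaging over the $k-1$ colors $j \neq i$ and using (\ref{relax}),
\begin{equation}\label{critical}
c := \sum_{j \neq i} c_j \leq (1+\eta)M - |A|.
\end{equation}

Call a coloring in $A$ {\em free} if it is not $j$-critical for any $j$, that is, if it meets each demand of $S$ at a vertex other than $u$. There are at most $|A| - c$ free colorings. A free coloring remains free however $u$ is recolored, so exactly a fraction $1/k$ of them give $u$ the color $i$. Among the other colorings in $A$, exactly $c$ give $u$ a color different from $i$. Therefore, by (\ref{critical}) and since $k \geq 2$,
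\begin{align*}
|C(S,T\cup\{u\},i)| &\leq \Bigl(1-\frac1k\Bigr)(|A|-c) + c \;=\; \Bigl(1-\frac1k\Bigr)|A| + \frac{c}{k} \\
&\leq \Bigl(1-\frac2k\Bigr)|A| + \frac{1+\eta}{k}M \;\leq\; \rho M.
\end{align*}
This completes the induction, and with it the proof of Theorem~\ref{pan}. \qed

\section{A probabilistic tool}

The upper bound in Theorem~\ref{main} rests on one estimate for random regular graphs.

\begin{lemma}\label{switch}
Let $X \subseteq [n]$ have size $s$, where $n > 2s+2d$, and put $\mu = ds/(n-2s-2d)$. Then $X$ is dominating in a random $d$-regular graph on $[n]$ with probability at most $(1-e^{-\mu})^{n-s}$.
\end{lemma}

{\bf Proof.} Let $W \subseteq [n]\setminus X$ and $v \in [n] \setminus (X \cup W)$. Let $\mathcal G$ be the family of $d$-regular graphs on $[n]$ in which each vertex of $W$ has a neighbor in $X$, and let $N_t$ count the graphs in $\mathcal G$ in which $v$ has exactly $t$ neighbors in $X$. It suffices to prove $N_0 \geq e^{-\mu}|\mathcal G|$, since the lemma then follows by adding the $n-s$ vertices outside $X$ to $W$ one at a time.

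Take a graph counted by $N_t$, where $t \geq 1$. Choose $x \in \Gamma(v) \cap X$, and then an ordered pair $(y,z)$ of adjacent vertices outside $X$ with $y \notin \Gamma(v) \cup \{v\}$ and $z \notin \Gamma(x)$. Of the $dn$ ordered pairs of adjacent vertices, at most $2ds$ have an entry in $X$. The conditions on $y$ and on $z$ each exclude at most $d$ vertices outside $X$, and so at most $d^2$ further pairs. Thus there are at least $td(n-2s-2d)$ choices of $(x,y,z)$.

The vertices $v,x,y,z$ are distinct, and replacing the edges $vx, yz$ by $vy, xz$ gives a simple $d$-regular graph. The only deleted edge meeting $X$ is $vx$, so the new graph lies in $\mathcal G$ and is counted by $N_{t-1}$. The old graph is determined by the new one together with $(x,y,z)$. In the new graph, $x \in X$, $y \in \Gamma(v)$ and $z \in \Gamma(x)$, which leaves at most $sd^2$ triples. Hence
\[ td(n-2s-2d)N_t \leq sd^2N_{t-1}, \]
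that is, $N_t \leq \mu N_{t-1}/t$. It follows that $|\mathcal G| \leq N_0\sum_{t \geq 0}\mu^t/t! = e^{\mu}N_0$. \qed

\section{Proof of Theorem~\ref{main}}\label{proof}

Write $L = \log d$, and assume throughout that $d$ exceeds a suitable absolute constant.

\bigskip

{\bf Coupon coloring random regular graphs.} Let $n \geq dL$, and put $\lambda = L - 3\log L$ and $s = \lfloor \lambda n/d \rfloor$. If $\chi_c(G) \geq d/\lambda$, then the smallest color class of an optimal coupon coloring is a dominating set with at most $s$ vertices. Enlarging it, we obtain a dominating set with exactly $s$ vertices.

We have $2s+2d \leq (2L/d + 2/L)n \leq 3n/L$, so Lemma~\ref{switch} applies with
\[ \mu \leq \frac{\lambda}{1-3/L} \leq \lambda + 3, \qquad \mbox{whence} \qquad e^{-\mu} \geq \frac{L^3}{e^3d}. \]
Moreover $n - s \geq n/2$ and $\binom ns \leq (en/s)^s \leq d^s \leq \exp(nL^2/d)$. By the union bound, a random $d$-regular graph $G$ on $[n]$ satisfies
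\[ \mathbb P\Bigl(\chi_c(G) \geq \frac{d}{\lambda}\Bigr) \leq \binom ns (1-e^{-\mu})^{n-s} \leq \exp\Bigl(\frac{nL^2}{d} - \frac{nL^3}{2e^3d}\Bigr) \leq e^{-n/d}. \]
This tends to $0$ as $n \to \infty$, and $d/\lambda \leq (1+\epsilon)d/L$ when $d$ is large in terms of $\epsilon$. The second statement of Theorem~\ref{main} follows. \qed

\bigskip

{\bf Coupon coloring all regular graphs.} In the neighborhood hypergraph of a $d$-regular graph $G$, each edge has $d$ vertices and each vertex lies in at most $d$ edges. Theorem~\ref{pan} with $r = D = d$ and $\eta = 1/L$ gives
\[ \chi_c(G) \geq \Bigl\lfloor \frac{(1-1/L)d}{\log(2dL)} \Bigr\rfloor = \frac{d}{\log d + \log\log d + O(1)}. \]
This is at least $(1-\delta)d/\log d$ when $d$ is large in terms of $\delta$, which proves the first statement of Theorem~\ref{main}. \qed

\section{Concluding Remarks}

$\bullet$ Regularity is not essential for the lower bound. Theorem~\ref{pan} applies to the open or the closed neighborhoods of any graph with minimum degree $r \geq 1$ and maximum degree $\Delta$. For large $\Delta$ it gives $\lfloor r/(\log\Delta + \log\log\Delta + O(1)) \rfloor$ colors, which recovers the bound of~\cite{FHKS} on the number of disjoint dominating sets.

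\bigskip

$\bullet$ The induction also counts colorings. By Lemma~\ref{avoid}, adding one demand retains at least a fraction $1-\rho^r$ of the colorings. So in Theorem~\ref{pan}, if $k \geq 2$ and $H$ has $n$ vertices and $m$ edges, there are at least $k^n(1-\rho^r)^{km}$ panchromatic $k$-colorings. Unlike the proofs based on the local lemma, however, the argument does not come with an efficient algorithm for finding one.

\bigskip

$\bullet$ For large $d$, the least coupon coloring number of a $d$-regular graph lies between $d/(\log d + \log\log d + O(1))$ and $d/(\log d - 3\log\log d)$. The correct second term in the denominator is not determined by these arguments.

\end{document}
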